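\documentclass[12pt]{amsproc}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathscr{E}}
\newcommand{\Eh}{\widehat{\mathscr{E}}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Lb}{\mathscr{L}}
\newcommand{\Al}{\mathscr{A}}
\newcommand{\Bb}{\mathscr{B}}
\newcommand{\Mo}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Minimal subsystems of path spaces]{Minimal subsystems of the one-sided path spaces of labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

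\begin{abstract}
The infinite labelled paths of a finite labelled graph form a one-sided sofic shift. We determine the infinite minimal subshifts that embed in it: they are those whose trees of preimages fit, with the right phases, in the trees of paths of one of finitely many explicit graphs. This solves the one-sided embedding problem of symbolic dynamics for infinite minimal subshifts and arbitrary sofic targets. As a consequence, one can decide whether two one-sided sofic shifts have the same infinite minimal subsystems up to conjugacy.
\end{abstract}

\maketitle

\section{Introduction}

Labelled spaces were introduced by Bates and Pask \cite{BP} as a common framework for the C*-algebras of graphs, ultragraphs and subshifts. Boava, de Castro and Mortari \cite{BCM} attached an inverse semigroup to a labelled space and computed its tight spectrum. For a finite left resolving labelled graph, with all sets of vertices as the accommodating family, they obtained the boundary path space of the underlying graph, and they showed that this space is not determined by the labelled paths. A finite labelled graph $(\E,\Lb)$ thus leads to two dynamical systems: the one-sided shift of finite type $\E^\infty$ of infinite paths, and the one-sided sofic shift $\Lb^\infty$ of infinite labelled paths. A basic question about either of them is which systems it contains.

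For two-sided shifts, Krieger \cite{Kr} proved that entropy and the numbers of periodic points decide whether a subshift embeds properly in a mixing shift of finite type. For an infinite minimal subshift, entropy is therefore the only obstruction. Two-sided sofic targets are studied in \cite{Kr2,MMW,Th}. For one-sided shifts there is a further obstruction, because an embedding must carry the tree of preimages of each point into the tree of preimages of its image. The one-sided embedding problem appears in Boyle's list of open problems \cite[Section 20]{Bo}; see \cite{BFK} for background on one-sided shifts. The closest earlier result known to us is measure theoretic. Kowalski \cite{Ko} showed that an aperiodic endomorphism which has a finite one-sided generator, and is essentially at most $N$-to-one, has a one-sided generator with at most $N+1$ elements.

Here we solve the one-sided embedding problem for all infinite minimal subshifts and all sofic targets. When the target is a mixing shift of finite type, the trees of preimages are the only obstruction (Theorem \ref{thm:graph}). No hypothesis on entropy is needed, and the embeddings of the trees need not be compatible with each other or with the topology. For instance, an infinite minimal subshift can be recoded on $N$ letters exactly when no point has more than $N$ preimages. For a general labelled graph we obtain a criterion of the same kind, in terms of finitely many graphs built from the relative range maps (Theorem \ref{thm:sofic}). It yields a computable complete invariant for the class of infinite minimal subsystems of a one-sided sofic shift (Theorem \ref{thm:compare}).

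The theorem for graphs holds for a larger class of subshifts without periodic points, those with \emph{bottlenecks}, and we show that this class is nearly the largest for which it can hold. It contains no shift of finite type, so the present paper does not settle the embedding problem in full generality. Three of our tools are borrowed. The use of markers is due to Krieger \cite{Kr}. The fact that minimal subshifts have bottlenecks is a symbolic form of a theorem of Kolyada, Snoha and Trofimchuk \cite{KST}. Our decomposition of a sofic shift is a variant of those in \cite{BFP,Th}.

Section 2 collects notation and some facts on graphs, subshifts and markers, and Section 3 introduces bottlenecks. Embeddings in $\E^\infty$ and in $\Lb^\infty$ are characterized in Sections 4 and 5, respectively. In Section 6 we compare the minimal subsystems of two labelled graphs and work out examples.

\section{Preliminaries}

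\subsection{Graphs and labelled graphs}

We use the notation of \cite{BCM}, but all our graphs $\E=(\E^0,\E^1,r,s)$ are finite. A path $\lambda=\lambda_1\lambda_2\ldots$ satisfies $r(\lambda_i)=s(\lambda_{i+1})$, vertices are paths of length zero, and $\E^\infty$ is the compact space of infinite paths. For a finite or infinite word $x$ we write $x_{i,j}=x_i\ldots x_j$. The \emph{shift} $\sigma$ deletes the first letter of an infinite word.

A \emph{labelled graph} $(\E,\Lb)$ is a graph with a map $\Lb$ from $\E^1$ to a finite alphabet $\Al$. The labels of finite and infinite paths form the sets $\Lb^*$ and $\Lb^\infty$. The systems $(\Lb^\infty,\sigma)$ are the \emph{one-sided sofic shifts}. The labelled graph is \emph{left resolving} if distinct edges with the same range have distinct labels.

\begin{definition}
A graph is \emph{strongly connected} if it has an edge and there is a path from any vertex to any other. Such a graph is a \emph{cycle} if every vertex receives exactly one edge. Its \emph{period} is the greatest common divisor of the lengths of its closed paths, and it is \emph{primitive} if the period is $1$. A \emph{component} of a graph is a maximal strongly connected subgraph.
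\end{definition}

Write $\Z_p=\Z/p\Z$. A strongly connected graph $\E$ of period $p$ has a \emph{phase} $\pi:\E^0\to\Z_p$, unique up to an additive constant, such that $\pi(r(e))=\pi(s(e))+1$ for every edge $e$. It also has a \emph{transition length}: an integer $t\geq1$ such that there is a path of length $j$ from $v$ to $w$ whenever $j\geq t$ and $j\equiv\pi(w)-\pi(v)$ modulo $p$. See \cite[Section 4.5]{LM} for these facts.

\begin{lemma}\label{lem:paths}
Let $\E$ be strongly connected and not a cycle.
\begin{enumerate}[(i)]
\item For every vertex $v$ and every $N$, there is $\ell\geq N$ such that at least $N$ closed paths at $v$ have length $\ell$.
\item Every finite path $\gamma$ occurs in a path $\alpha$ of positive length with the following property. For every $G$ there is a path $\delta$ with $|\delta|>G+|\alpha|$ in which $\alpha$ occurs exactly twice, once at the beginning and once at the end.
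\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\neq f$ be edges with the same range $w$, and let $\mu$ and $\nu$ be closed paths at $w$ ending in $e$ and $f$. Then $\mu\nu$ and $\nu\mu$ are distinct and have the same length, so they give $2^j$ distinct concatenations of $j$ factors. Attaching fixed paths from $v$ to $w$ and back proves (i).

For (ii), let $\alpha$ contain $\gamma$, $e$ and $f$. A shortest closed path of positive length omits $e$ or $f$, so $\alpha$ does not occur in its powers. Take a path that begins and ends with $\alpha$ and contains a sufficiently long such power. In it, two consecutive occurrences of $\alpha$ start more than $G$ places apart. Let $\delta$ run from the beginning of the first to the end of the second.
\end{proof}

\subsection{Subshifts and trees}

A \emph{subshift} is a nonempty closed set $X$ of infinite words $x=x_1x_2\ldots$ over a finite alphabet such that $\sigma(X)=X$. Preimages are always taken in $X$, and $[u]$ denotes the set of points of $X$ that begin with the word $u$. The \emph{orbit} of $x$ is $\{\sigma^ix \mid i\geq0\}$. The subshift is \emph{aperiodic} if it has no periodic points, and \emph{minimal} if every orbit is dense. An infinite minimal subshift is aperiodic. Every word that occurs in a minimal subshift occurs with bounded gaps in each of its points.

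Let $Y$ be a space of the form $\E^\infty$ or $\Lb^\infty$. A \emph{code} is a continuous map $\varphi:X\to Y$ that commutes with the shifts, and an \emph{embedding} is an injective code. We write $\varphi_1(x)$ for the first letter of $\varphi(x)$, so that $\varphi(x)=\varphi_1(x)\varphi_1(\sigma x)\ldots$. A code is \emph{resolving} if $\varphi_1(x)\neq\varphi_1(x')$ whenever $x\neq x'$ and $\sigma x=\sigma x'$.

\begin{remark}\label{rmk:resolving}
Suppose that $\varphi$ is resolving and $\varphi(x)=\varphi(x')$. If $\sigma^jx=\sigma^jx'$ for some $j$, then $x=x'$, by downward induction on $j$.
\end{remark}

\begin{definition}
For $x\in X$, let $T_x$ be the set of finite words $u$ with $ux\in X$. For a vertex $v$ of a graph, let $T_v$ be the set of finite paths with range $v$. These sets are rooted trees: the root is the element of length zero, and the parent of any other element is obtained by deleting its first letter. We write $T^n$ for the set of elements of $T$ of length at most $n$. An \emph{embedding} of rooted trees is an injective map that preserves roots and parents.
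\end{definition}

\begin{lemma}\label{lem:trees}
Let $X$ be a subshift.
\begin{enumerate}[(i)]
\item Given $x\in X$ and $n\geq0$, we have $T^n_y\subseteq T^n_x$ for all $y$ in a neighbourhood of $x$.
\item If $X$ is infinite, then some point has at least two preimages under $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds because each set $\{y\in X\mid uy\in X\}$ is closed. For (ii), the number of words of length $n$ occurring in $X$ is unbounded, so it increases strictly for infinitely many $n$. Hence there are letters $a\neq b$ and arbitrarily long words $w$ such that $aw$ and $bw$ both occur in $X$. Compactness gives a point $x$ with $ax,bx\in X$.
\end{proof}

\subsection{Markers}

Let $X$ be a subshift and $U\subseteq X$. A \emph{visit} of $x$ to $U$ is an integer $i\geq0$ with $\sigma^ix\in U$. We call $U$ \emph{unavoidable} if it meets every orbit. By compactness, an open unavoidable set contains a clopen unavoidable set. For the same reason, if $U$ is open and unavoidable then there is $R$ such that any $R$ consecutive nonnegative integers include a visit of any given point to $U$.

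The next result is a one-sided version of Krieger's marker lemma \cite{Kr}.

\begin{lemma}\label{lem:markers}
Let $X$ be aperiodic, let $U\subseteq X$ be clopen and unavoidable, and let $M\geq1$. There is a clopen unavoidable set $V\subseteq U$ such that distinct visits of a point to $V$ differ by at least $M$.
\end{lemma}

\begin{proof}
Choose $R$ for $U$ as above and put $M'=M+R$. Since $X$ is aperiodic and compact, it has a clopen partition $Z_1,\ldots,Z_q$ such that $Z_a\cap\sigma^{-i}(Z_a)=\emptyset$ for $0<i<M'$.

Given $x$, select nonnegative integers in $q$ stages. At stage $a$, select the visits of $x$ to $Z_a$ that lie at distance at least $M'$ from all integers selected at earlier stages. Infinitely many integers are selected, and they are at least $M'$ apart. Whether $i\geq qM'$ is selected depends only on the sets of the partition that contain $\sigma^jx$ for $|j-i|\leq qM'$, by a rule that is independent of $i$. Let $K$ be the set of points for which $qM'$ is selected. Then $K$ is clopen and unavoidable, and visits to $K$ are at least $M'$ apart.

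Let $V$ be the set of $x\in U$ for which there is $j$, with $0\leq j<R$, such that $\sigma^jx\in K$ and $\sigma^ix\notin U$ for $0<i\leq j$. This set is clopen. If $k\geq R$ is a visit to $K$, then the largest visit to $U$ not exceeding $k$ is a visit to $V$, so $V$ is unavoidable. If $i<i'$ are visits to $V$, there are visits $k$ and $k'$ to $K$ with $i\leq k<i'\leq k'<i'+R$. Hence $i'-i>k'-k-R\geq M$.
\end{proof}

\section{Subshifts with bottlenecks}

For a subshift $X$ and $n\geq1$, put
\[U_n=\{x\in X\mid x\text{ has exactly one preimage under }\sigma^n\}.\]
Since $\sigma$ is onto, $U_{n+1}\subseteq U_n$. Thus $x\in U_n$ means that $T_x^n$ has a single element of each length. By Lemma \ref{lem:trees}(i), the set $U_n$ is open, and the word of length $n$ in $T_x$ is a locally constant function of $x\in U_n$.

\begin{definition}
A subshift \emph{has bottlenecks} if $U_n$ is unavoidable for every $n\geq1$.
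\end{definition}

The definition is useful for the following reason. A code has to choose the letter in position $j$ without seeing the letters to the left of $j$. At a visit to $U_n$, however, the $n$ letters to the left are already determined, and they can be coded as a single block.

Kolyada, Snoha and Trofimchuk \cite{KST} proved that minimal maps are almost one-to-one. We give a direct proof of the form of this result that we need.

\begin{proposition}\label{prop:minimal}
Every minimal subshift has bottlenecks.
\end{proposition}

\begin{proof}
It suffices to show that the open set $U_n$ is nonempty. If it is empty, then $X$ is the union of the finitely many closed sets $\{x\mid ux,u'x\in X\}$, where $u\neq u'$ are words of length $n$. One of these sets contains a nonempty set $[w]$. Let $\nu$ be the longest common ending of $u$ and $u'$, so that they end in $a\nu$ and $b\nu$ with $a\neq b$. Then $[a\nu w]$ is nonempty, and $bz\in X$ for every $z\in[\nu w]$.

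It follows that every point of $X$ has a preimage in the closed set $Z=X\setminus[a\nu w]$. Therefore $Z\cap\sigma^{-1}(Z)\cap\cdots\cap\sigma^{-j}(Z)\neq\emptyset$ for all $j$. By compactness some orbit avoids $[a\nu w]$, which contradicts minimality.
\end{proof}

\begin{proposition}
Let $X$ be an aperiodic subshift in which only countably many points have more than one preimage under $\sigma$. Then $X$ has bottlenecks.
\end{proposition}

\begin{proof}
If $B$ is the set of these points, then $X\setminus U_n\subseteq\bigcup_{j<n}\sigma^j(B)$ is countable. The closure of any orbit contains a minimal subshift, which is infinite and hence uncountable. So this closure meets the open set $U_n$, and so does the orbit.
\end{proof}

\section{Embeddings in $\E^\infty$}

In this section, unless stated otherwise, $\E$ is a strongly connected graph with period $p$, phase $\pi$ and transition length $t$.

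\begin{definition}\label{def:fits}
A subshift $X$ \emph{fits in} $\E$ if there is a continuous map $\vartheta:X\to\Z_p$ such that
\begin{enumerate}[(i)]
\item $\vartheta(\sigma x)=\vartheta(x)+1$ for all $x\in X$;
\item for each $x\in X$, the tree $T_x$ embeds in $T_v$ for some vertex $v$ with $\pi(v)=\vartheta(x)$.
\end{enumerate}
\end{definition}

When $\E$ is primitive, this only asks that each tree $T_x$ embed in some tree $T_v$.

\begin{proposition}\label{prop:necessary}
If $X$ embeds in $\E^\infty$, then $X$ fits in $\E$.
\end{proposition}

\begin{proof}
Given an embedding $\varphi$, put $\vartheta(x)=\pi(s(\varphi(x)))$. For $u\in T_x$ we have $\varphi(ux)=c(u)\varphi(x)$ for a path $c(u)$ of length $|u|$. The map $c$ preserves roots and parents, and it is injective because $\varphi$ is.
\end{proof}

\begin{remark}\label{rmk:notcycle}
If an infinite subshift fits in $\E$, then $\E$ is not a cycle, by Lemma \ref{lem:trees}(ii).
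\end{remark}

We prove the converse of Proposition \ref{prop:necessary} in two steps, which use bottlenecks of two different lengths. The short ones serve to join the embeddings of the trees into a resolving code.

\begin{proposition}\label{prop:resolving}
Let $X$ be an aperiodic subshift with bottlenecks that fits in $\E$, and let $\alpha$ be a path of positive length. There are a resolving code $g:X\to\E^\infty$ and an integer $R$ such that, for every $x\in X$, each subpath of $g(x)$ of length $2R$ contains $\alpha$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be as in Definition \ref{def:fits} and put $n=|\alpha|+2t+p$. If $\pi(w)-\pi(v)\equiv n$, there is a path of length $n$ from $v$ to $w$ that contains $\alpha$. Indeed, we can go from $v$ to $s(\alpha)$ in fewer than $t+p$ steps, and after following $\alpha$ at least $t$ steps remain in which to reach $w$.

By Lemma \ref{lem:markers} there is a clopen unavoidable set $V\subseteq U_n$ whose visits are at least $n$ apart. Let $\tau(x)$ be the least positive visit of $x$ to $V$. The function $\tau$ is locally constant; let $R$ be its maximum.

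We claim that for $y\in V$ and $w\in\E^0$ with $\pi(w)=\vartheta(y)$ there are embeddings $c_{y,w}:T_y^R\to T_w$ with the following properties:
\begin{enumerate}[(a)]
\item if $|u|\geq n$, then $c_{y,w}(u)$ contains $\alpha$, and its source does not depend on $w$;
\item $V$ has a finite clopen partition such that, if $y$ and $y'$ lie in the same part, then $\vartheta(y)=\vartheta(y')$ and $c_{y,w}=c_{y',w}$ on $T_y^R\cap T_{y'}^R$.
\end{enumerate}
To see this, fix $z\in V$ and an embedding $c:T_z\to T_v$ with $\pi(v)=\vartheta(z)$. Let $u_0$ be the only word of length $n$ in $T_z$. For each $w$ of phase $\vartheta(z)$, choose a path $\beta_w$ of length $n$ from $s(c(u_0))$ to $w$ that contains $\alpha$. If $u\in T_z$ has length at most $n$, let $c_w(u)$ consist of the last $|u|$ edges of $\beta_w$. If $u$ is longer, then it ends in $u_0$, so $c(u)=\lambda\,c(u_0)$ for a path $\lambda$, and we put $c_w(u)=\lambda\beta_w$. The maps $c_w:T_z\to T_w$ are embeddings that satisfy (a).

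By Lemma \ref{lem:trees}(i), for all $y$ in a clopen neighbourhood of $z$ we have $T_y^R\subseteq T_z$ and $\vartheta(y)=\vartheta(z)$. For these $y$ we may take $c_{y,w}$ to be the restriction of $c_w$. Covering $V$ by finitely many such neighbourhoods and making them disjoint proves the claim.

For $y\in V$, let $y'=\sigma^{\tau(y)}y$ and define
\[w(y)=s\bigl(c_{y',w}(y_{1,\tau(y)})\bigr),\]
where $w$ is any vertex of phase $\vartheta(y')$. Since $\tau(y)\geq n$, property (a) shows that the choice of $w$ is irrelevant. The function $y\mapsto w(y)$ is locally constant by (b), and $\pi(w(y))=\vartheta(y')-\tau(y)=\vartheta(y)$.

For $x\in X$, put $y=\sigma^{\tau(x)}x$ and let $g_1(x)$ be the first edge of $c_{y,w(y)}(x_{1,\tau(x)})$. Then $g_1$ is locally constant. Put $g(x)=g_1(x)g_1(\sigma x)\ldots$. Embeddings of trees preserve parents, so
\begin{equation}\label{eq:block}
g(x)=c_{y,w(y)}(x_{1,\tau(x)})\,g(y).
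\end{equation}
The first factor is a path with range $w(y)$. Applying \eqref{eq:block} to $y$ shows that $g(y)$ has source $w(y)$. Hence $g(x)$ is an infinite path, and $g$ is a code.

Suppose that $x\neq x'$ and $\sigma x=\sigma x'$. Then $\tau(x)=\tau(x')$, and both points give the same $y$. The words $x_{1,\tau(x)}$ and $x'_{1,\tau(x)}$ are distinct and have the same parent in $T_y$, so their images have distinct first edges. Thus $g$ is resolving.

Finally, if $i<i'$ are consecutive visits of $x$ to $V$, then $g(x)_{i+1,i'}$ contains $\alpha$, by (a) and \eqref{eq:block}. Every subpath of length $2R$ contains such a block.
\end{proof}

The long bottlenecks serve to make the code injective. Along each of them we write a recognizable path together with a short piece of the point being coded.

\begin{proposition}\label{prop:injective}
Let $X$ be an aperiodic subshift with bottlenecks that fits in $\E$, and let $\gamma$ be a finite path. There is an embedding $\varphi:X\to\E^\infty$ such that $\gamma$ occurs infinitely often in every $\varphi(x)$.
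\end{proposition}

\begin{proof}
By Remark \ref{rmk:notcycle}, the graph is not a cycle. Choose $\alpha$ containing $\gamma$ as in Lemma \ref{lem:paths}(ii), and then $g$ and $R$ as in Proposition \ref{prop:resolving}. There is $k\geq1$ such that, for $x,x'\in X$,
\begin{equation}\label{eq:decode}
g_1(x)=g_1(x')\ \text{ and }\ x_{2,k+1}=x'_{2,k+1}\quad\Longrightarrow\quad x_1=x'_1.
\end{equation}
Otherwise, a limit of counterexamples would contradict the fact that $g$ is resolving.

By Lemma \ref{lem:paths}(i), we can assign distinct closed paths $\kappa(u)$ at $s(\alpha)$, all of the same length $\ell\geq k$, to the words $u$ of length $k$ that occur in $X$. Put
\[G=2R+t+\ell+|\alpha|,\]
choose $\delta$ for this $G$ as in Lemma \ref{lem:paths}(ii), and put $m=2t+\ell+|\delta|$.

\smallskip
\noindent{\it Step 1: markers.} The open set
\[U=\{y\in U_m\mid \pi(s(g(y)))=\pi(r(\alpha))+t\}\]
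is unavoidable. Indeed, every $x$ has a visit $i\geq p$ to $U_{m+p}$. The points $\sigma^{i-j}x$ with $0\leq j<p$ then lie in $U_m$, and the sources of their images under $g$ take all $p$ phases.

Let $U'\subseteq U$ be clopen and unavoidable. For $y\in U'$, let $u(y)$ be the only word of length $m$ in $T_y$. By compactness there is $k'$ such that, on $U'$, the word $u(y)$ depends only on $y_{1,k'}$. Lemma \ref{lem:markers} gives a clopen unavoidable set $W\subseteq U'$ whose visits are at least $m+k'+2R$ apart.

\smallskip
\noindent{\it Step 2: the code.} For $y\in W$, define the path of length $m$
\[\mu(y)=\beta\,\kappa\bigl(u(y)_{1,k}\bigr)\,\delta\,\beta',\]
where $\beta$ is a path of length $t$ from $s(g(u(y)y))$ to $s(\alpha)$, and $\beta'$ is a path of length $t$ from $r(\alpha)$ to $s(g(y))$. The path $\beta'$ exists by the definition of $U$. The path $\beta$ exists because $\ell\equiv0$ and $|\delta|\equiv\pi(r(\alpha))-\pi(s(\alpha))$ modulo $p$, so that
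\[\pi\bigl(s(g(u(y)y))\bigr)=\pi(r(\alpha))+t-m=\pi(s(\alpha))-t.\]
We choose $\beta$ and $\beta'$ as functions of their endpoints, so that $\mu$ is locally constant on $W$.

Let $\varphi(x)$ be obtained from $g(x)$ as follows. For each visit $i$ of $x$ to $W$, write $\mu(\sigma^ix)$ in the positions $i-m+1,\ldots,i$, discarding any edges that fall in nonpositive positions. These intervals are disjoint. Each new piece has the same range as the piece it replaces, and also the same source if nothing is discarded. Hence $\varphi(x)$ is a path. Its edge in position $j$ is a locally constant function of $\sigma^{j-1}x$, the same function for all $j$, so $\varphi$ is a code. It is clear that $\gamma$ occurs infinitely often in $\varphi(x)$.

The code $\varphi$ is resolving. Indeed, suppose that $x\neq x'$ and $\sigma x=\sigma x'$. For $1\leq i\leq m$ the point $\sigma^ix$ has two preimages under $\sigma^i$, so it is not in $W$. Therefore $\varphi_1(x)=g_1(x)\neq g_1(x')=\varphi_1(x')$.

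\smallskip
\noindent{\it Step 3: recovering the markers.} After the first visit of $x$ to $W$, the path $\varphi(x)$ alternates between subpaths of $g(x)$ of length at least $2R$ and paths $\mu(y)$. Consider the positions in this part of $\varphi(x)$ at which an occurrence of $\alpha$ starts.

Inside one of the subpaths of $g(x)$, any $2R$ consecutive edges contain $\alpha$. The last occurrence in such a subpath starts at most $2R+t+\ell$ places before the next copy of $\delta$. The final occurrence of $\alpha$ in this copy of $\delta$ starts at most $|\alpha|+t+2R$ places before an occurrence in the following subpath of $g(x)$. So consecutive starting positions differ by at most $G$, with one exception for each $\mu(y)$: the two occurrences of $\alpha$ in its factor $\delta$ are consecutive and start more than $G$ places apart.

Each such factor $\delta$ ends exactly $t$ places before a visit to $W$. Consequently, if $\varphi(x)=\varphi(x')$, then the visits of $x$ and of $x'$ to $W$ coincide from some point on.

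\smallskip
\noindent{\it Step 4: recovering the point.} Suppose that $\varphi(x)=\varphi(x')$, and let $i<i'$ be large consecutive visits to $W$, common to both points. Since $\mu(\sigma^{i'}x)=\mu(\sigma^{i'}x')$ and $\kappa$ is injective, $x$ and $x'$ agree in the positions $i'-m+1,\ldots,i'-m+k$. For $i<j\leq i'-m$ the edge in position $j$ was not replaced, so $g_1(\sigma^{j-1}x)=g_1(\sigma^{j-1}x')$. By \eqref{eq:decode} and downward induction, $x_j=x'_j$ for all these $j$.

Since $i'-m-i\geq k'$, we obtain $u(\sigma^ix)=u(\sigma^ix')$. Thus $x$ and $x'$ agree in all positions $j$ with $i-m<j\leq i'-m$. These intervals cover all large positions, so $x=x'$ by Remark \ref{rmk:resolving}.
\end{proof}

Propositions \ref{prop:necessary} and \ref{prop:injective} together give the embedding theorem for graphs.

\begin{theorem}\label{thm:graph}
Let $\E$ be a strongly connected graph, and let $X$ be an infinite minimal subshift or, more generally, an aperiodic subshift with bottlenecks. Then $X$ embeds in $\E^\infty$ if and only if $X$ fits in $\E$. If $\E$ is primitive, the following are equivalent:
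\begin{enumerate}[(i)]
\item $X$ embeds in $\E^\infty$;
\item some injective map $X\to\E^\infty$, not necessarily continuous, commutes with the shifts;
\item for each $x\in X$, the tree $T_x$ embeds in $T_v$ for some $v\in\E^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Minimal subshifts have bottlenecks by Proposition \ref{prop:minimal}. It remains only to note that (ii) implies (iii), because the embeddings of trees in the proof of Proposition \ref{prop:necessary} were constructed without using continuity.
\end{proof}

\begin{corollary}\label{cor:full}
Let $X$ be as in Theorem \ref{thm:graph}, and let $\E$ be a primitive graph in which every vertex receives exactly $N$ edges. Then $X$ embeds in $\E^\infty$ if and only if no point of $X$ has more than $N$ preimages under $\sigma$. In particular, the least size of an alphabet over which $X$ can be written, up to conjugacy, is $\max_{x\in X}|\sigma^{-1}(x)|$.
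\end{corollary}

\begin{proof}
Each $T_v$ is the full $N$-ary tree. For the last statement, take the graph with one vertex and $N$ loops.
\end{proof}

\begin{corollary}\label{cor:anygraph}
Let $\E$ be any graph. An infinite minimal subshift embeds in $\E^\infty$ if and only if it fits in some component of $\E$.
\end{corollary}

\begin{proof}
An infinite path eventually stays in one component $\Cc$. The set $\Cc^\infty$ is closed and invariant, so a minimal subshift that meets it is contained in it. Now apply Theorem \ref{thm:graph}.
\end{proof}

\begin{remark}
The corollary applies to tight spectra. Let $(\E,\Lb,\Bb)$ be a weakly left resolving labelled space with $\E$ finite, $\E^0\in\Bb$ and $\Bb$ closed under relative complements. By \cite[Theorems 5.10 and 6.7]{BCM}, a tight filter of infinite type is given by an infinite word $\alpha$ and a complete family of ultrafilters. Since $\Bb$ is finite, such a family amounts to atoms $A_0,A_1,\ldots$ of $\Bb$ with $A_n\subseteq r(A_{n-1},\alpha_n)$. These filters are therefore the infinite paths of the graph whose vertices are the atoms and whose edges are the triples $(A,a,B)$ with $B\subseteq r(A,a)$.
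\end{remark}

The next result shows how far the hypotheses on $X$ in Theorem \ref{thm:graph} are necessary. We say that a subshift \emph{factors onto} $\Z_p$ if it admits a continuous map $\vartheta$ to $\Z_p$ with $\vartheta\circ\sigma=\vartheta+1$.

\begin{proposition}\label{prop:sharp}
Suppose that a subshift $X$ embeds in $\E^\infty$ for every primitive graph $\E$ in which it fits. Then $X$ is aperiodic, and every subshift of $X$ that is disjoint from some $U_n$ factors onto $\Z_p$ for all $p$. In particular, if no minimal subshift of $X$ factors onto every $\Z_p$, then $X$ has bottlenecks.
\end{proposition}

\begin{proof}
Let $d$ be the size of the alphabet of $X$. Given $p$ and $n$, choose $L>\max\{p,n\}$ coprime to $p$. Start with the graph that has vertex set $\Z_p$ and $d$ edges from $i$ to $i+1$ for each $i$. Let $\E$ be obtained by adding a closed path of length $L$ at $0$ through $L-1$ new vertices. Then $\E$ is primitive and $T_0$ contains the full $d$-ary tree. So $X$ fits in $\E$, and there is an embedding $\varphi:X\to\E^\infty$.

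No closed path in $\E$ has positive length less than $p$. As $p$ is arbitrary, $X$ is aperiodic.

Let $X_0\subseteq X$ be a subshift disjoint from $U_n$, and let $w$ be the last new vertex on the added path. Only one path of length $n$ has range $w$, so $s(\varphi(x))=w$ implies $x\in U_n$. Hence the paths in $\varphi(X_0)$ never pass through $w$, and so they use none of the added edges. Thus $x\mapsto s(\varphi(x))$ shows that $X_0$ factors onto $\Z_p$.

Finally, if an orbit misses the open set $U_n$, then so does a minimal subshift in its closure.
\end{proof}

\section{Embeddings in $\Lb^\infty$}

Fix a labelled graph $(\E,\Lb)$ over $\Al$, not necessarily left resolving. We reduce the embedding problem for $\Lb^\infty$ to the one solved in the previous section.

For a word $\alpha$ over $\Al$, consider the relation on $\E^0$ given by
\[\rho_\alpha=\{(s(\lambda),r(\lambda))\mid \lambda\text{ is a path with }\Lb(\lambda)=\alpha\},\]
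with the identity relation for the empty word. The image of a set $A$ under $\rho_\alpha$ is the relative range $r(A,\alpha)$. Composing relations from left to right, we have $\rho_\alpha\rho_\beta=\rho_{\alpha\beta}$, so these relations form a finite monoid $\Mo$. Note that $\rho_\alpha\neq\emptyset$ if and only if $\alpha\in\Lb^*$.

Put $I_\alpha=\rho_\alpha\Mo$. Then
\begin{equation}\label{eq:ideals}
I_{\alpha\beta}\subseteq I_\alpha\qquad\text{and}\qquad I_{\beta\alpha}=\rho_\beta I_\alpha .
\end{equation}
In particular, $|I_\beta|\leq|I_\alpha|$ whenever $\alpha$ occurs in $\beta$.

\begin{definition}
Let $\Eh$ be the labelled graph whose vertices are the sets $I_\alpha$ with $\alpha\in\Lb^*$. Its edges are the pairs $(a,I)$, where $a\in\Al$ and $I$ is a vertex with $\rho_aI\neq\{\emptyset\}$. The edge $(a,I)$ has source $\rho_aI$, range $I$ and label $a$.
\end{definition}

The graph $\Eh$ is left resolving. If a path in $\Eh$ has label $\beta$ and range $I_\alpha$, then its source is $I_{\beta\alpha}$ and $\beta\alpha\in\Lb^*$. By compactness, the label of every infinite path in $\Eh$ belongs to $\Lb^\infty$. Since $|s(e)|\leq|r(e)|$ for every edge $e$ of $\Eh$, all vertices of a component have the same cardinality.

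\begin{definition}
A finite path $\gamma$ in a component $\Cc$ of $\Eh$ is \emph{synchronizing} if all paths in $\Cc$ with the same label as $\gamma$ have source $s(\gamma)$. The component is \emph{synchronizing} if it contains such a path.
\end{definition}

Whenever we speak of fitting in a component, the trees $T_v$, the period and the phase are those of the component.

\begin{lemma}\label{lem:sync}
Let $\gamma$ be a synchronizing path in a component $\Cc$ of $\Eh$. If $\lambda,\lambda'\in\Cc^\infty$ have the same label and $\gamma$ occurs infinitely often in $\lambda$, then $\lambda=\lambda'$.
\end{lemma}

\begin{proof}
If $\gamma$ starts in position $j$ of $\lambda$, then $s(\lambda_j)=s(\lambda'_j)$. As $\Eh$ is left resolving, this gives $\lambda_{1,j-1}=\lambda'_{1,j-1}$, and $j$ can be taken arbitrarily large.
\end{proof}

\begin{proposition}\label{prop:lift}
Every minimal subshift $X\subseteq\Lb^\infty$ embeds in $\Cc^\infty$ for some synchronizing component $\Cc$ of $\Eh$.
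\end{proposition}

\begin{proof}
Let $q$ be the least value of $|I_\alpha|$ over the words $\alpha$ that occur in $X$. A word attaining this value occurs with bounded gaps. Hence there is $n\geq1$ such that $|I_\alpha|=q$ for all words of $X$ of length at least $n$.

Put $I(x)=I_{x_{1,n}}$. By \eqref{eq:ideals} and a comparison of cardinalities,
\[I(x)=I_{x_{1,n+1}}=\rho_{x_1}I(\sigma x).\]
So $(x_1,I(\sigma x))$ is an edge of $\Eh$ from $I(x)$ to $I(\sigma x)$. Taking this edge as $\psi_1(x)$ defines a code $\psi:X\to\Eh^\infty$. It is injective, because $\psi(x)$ has label $x$. As in Corollary \ref{cor:anygraph}, its image lies in $\Cc^\infty$ for one component $\Cc$, and all vertices of $\Cc$ have cardinality $q$.

Fix $x\in X$. By \eqref{eq:ideals}, the source of any path in $\Cc$ with label $x_{1,n}$ is a subset of $I(x)$. It has cardinality $q$, so it equals $I(x)$. Thus $\psi(x)_{1,n}$ is synchronizing.
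\end{proof}

We can now describe the infinite minimal subsystems of an arbitrary one-sided sofic shift.

\begin{theorem}\label{thm:sofic}
Let $(\E,\Lb)$ be a finite labelled graph. An infinite minimal subshift embeds in $\Lb^\infty$ if and only if it fits in some synchronizing component of $\Eh$.
\end{theorem}

\begin{proof}
If $X$ embeds in $\Lb^\infty$, apply Proposition \ref{prop:lift} to its image, and then apply Proposition \ref{prop:necessary}.

Conversely, suppose that $X$ fits in a component $\Cc$ with a synchronizing path $\gamma$. By Propositions \ref{prop:minimal} and \ref{prop:injective}, there is an embedding $\varphi:X\to\Cc^\infty$ such that $\gamma$ occurs infinitely often in every $\varphi(x)$. Composing $\varphi$ with the labelling gives a code $X\to\Lb^\infty$, which is injective by Lemma \ref{lem:sync}.
\end{proof}

\section{Comparison of labelled graphs}

We now show that the trees and phases in Theorem \ref{thm:sofic} are in turn determined by the minimal subsystems, up to the following relation.

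\begin{definition}
Let $\Cc$ and $\Cc'$ be strongly connected graphs with periods $p$ and $p'$ and phases $\pi$ and $\pi'$. We write $\Cc\preceq\Cc'$ if $p'$ divides $p$ and there is $c\in\Z_{p'}$ with the following property: for each vertex $v$ of $\Cc$, the tree $T_v$ embeds in $T_w$ for some vertex $w$ of $\Cc'$ with $\pi'(w)\equiv\pi(v)+c$ modulo $p'$.
\end{definition}

\begin{lemma}\label{lem:decide}
Let $v$ and $w$ be vertices of graphs $\Cc$ and $\Cc'$, and let $n\geq|\Cc^0|\,|(\Cc')^0|$. If $T_v^n$ embeds in $T_w$, then so does $T_v$. In particular, the relation $\preceq$ is decidable.
\end{lemma}

\begin{proof}
Let $P_j$ be the set of pairs $(v,w)$ such that $T_v^j$ embeds in $T_w$. Then $(v,w)\in P_{j+1}$ if and only if there is an injection $\iota:r^{-1}(v)\to r^{-1}(w)$ with $(s(e),s(\iota(e)))\in P_j$ for all $e$. The sets $P_j$ decrease and each determines the next, so $P_n=P_{n+1}$. For a pair in $P_n$, these injections define an embedding of the whole tree, one level at a time.
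\end{proof}

\begin{proposition}\label{prop:test}
Let $\Cc$ be a strongly connected graph of period $p$ that is not a cycle, let $\gamma$ be a finite path in $\Cc$, and let $n\geq1$. There is an infinite minimal subshift $X\subseteq\Cc^\infty$ such that
\begin{enumerate}[(i)]
\item $\gamma$ occurs in $X$;
\item for each vertex $v$ there is $x\in X$ with $s(x)=v$ and $T_x^n=T_v^n$;
\item if $X$ factors onto $\Z_{p'}$, then $p'$ divides $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a vertex $v_0$ and, for each vertex $v$, a path $\lambda_v$ from $v$ to $v_0$. Choose closed paths $\beta_1,\ldots,\beta_q$ at $v_0$, of positive length, with three properties. One of them contains $\gamma$. Two of them have lengths differing by $p$. For each $v$ and each path $\mu$ of length $n$ with range $v$, one of them ends in $\mu\lambda_v$.

Put $\beta_i^{(0)}=\beta_i$ and define, for $j\geq0$,
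\[\eta_j=\beta_1^{(j)}\beta_2^{(j)}\cdots\beta_q^{(j)}\beta_1^{(j)},\qquad \beta_i^{(j+1)}=\eta_j\,\beta_i^{(j)}.\]
Each $\eta_j$ is a proper beginning of $\eta_{j+1}$, so these paths converge to an infinite path $z$. For every $j$, the path $z$ is a concatenation of the paths $\beta_i^{(j+1)}$, so $\eta_j$ occurs in $z$ with bounded gaps. Hence the closure $X$ of the orbit of $z$ is a minimal subshift, and it satisfies (i).

For all $i$ and $j$, the path $\beta_i^{(j+1)}\eta_j$ occurs in $\eta_{j+1}$. It ends in $\beta_i\eta_j$, so letting $j\to\infty$ gives $\beta_iz\in X$. Thus (ii) holds with $x=\lambda_vz$. Since $\Cc$ is not a cycle, some point of $X$ has two preimages. So $X$ is not a periodic orbit, and it is therefore infinite.

Finally, let $\vartheta:X\to\Z_{p'}$ be continuous with $\vartheta\circ\sigma=\vartheta+1$. For large $j$ it is constant on $[\eta_j]$. The path $\beta_i^{(j+1)}\eta_j$ occurs in $X$ and begins with $\eta_j$, so $p'$ divides $|\beta_i^{(j+1)}|$ for every $i$. Two of these lengths differ by $p$, which proves (iii).
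\end{proof}

\begin{theorem}\label{thm:compare}
For finite labelled graphs $(\E_1,\Lb_1)$ and $(\E_2,\Lb_2)$, the following are equivalent:
\begin{enumerate}[(i)]
\item every infinite minimal subshift of $\Lb_1^\infty$ embeds in $\Lb_2^\infty$;
\item for each synchronizing component $\Cc$ of $\Eh_1$ that is not a cycle, there is a synchronizing component $\Cc'$ of $\Eh_2$ with $\Cc\preceq\Cc'$.
\end{enumerate}
In particular, it is decidable whether two one-sided sofic shifts have the same infinite minimal subsystems up to conjugacy.
\end{theorem}

\begin{proof}
Assume (ii), and let $X\subseteq\Lb_1^\infty$ be infinite and minimal. By Theorem \ref{thm:sofic} and Remark \ref{rmk:notcycle}, it fits in a synchronizing component $\Cc$ of $\Eh_1$ that is not a cycle, by means of some map $\vartheta$. If $\Cc\preceq\Cc'$ with constant $c$, then $X$ fits in $\Cc'$ by means of $\vartheta+c$ taken modulo $p'$. Theorem \ref{thm:sofic} now gives (i).

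Assume (i), and let $\Cc$ be as in (ii), with period $p$, phase $\pi$ and synchronizing path $\gamma$. Take $X\subseteq\Cc^\infty$ as in Proposition \ref{prop:test}, with $n=|\Eh_1^0|\,|\Eh_2^0|$. By minimality, $\gamma$ occurs infinitely often in every point of $X$, so the labelling embeds $X$ in $\Lb_1^\infty$ by Lemma \ref{lem:sync}. Hence $X$ embeds in $\Lb_2^\infty$, and so it fits in a synchronizing component $\Cc'$ of $\Eh_2$ by means of some map $\vartheta:X\to\Z_{p'}$.

By Proposition \ref{prop:test}(iii), $p'$ divides $p$. The map $x\mapsto\vartheta(x)-\pi(s(x))\in\Z_{p'}$ is continuous and invariant under the shift, so it is a constant $c$. By Proposition \ref{prop:test}(ii), for each vertex $v$ of $\Cc$ the tree $T_v^n$ embeds in $T_w$ for some vertex $w$ of $\Cc'$ of phase $\pi(v)+c$. Lemma \ref{lem:decide} gives $\Cc\preceq\Cc'$.

For the last statement, the graphs $\Eh_i$ and their components can be computed. For a component $\Cc$ and a word $\alpha$, let $S_\alpha$ be the set of sources of the paths in $\Cc$ with label $\alpha$. The set $S_{a\alpha}$ is determined by $a$ and $S_\alpha$, so the finitely many sets $S_\alpha$ can be listed. The component is synchronizing exactly when one of them is a singleton. Condition (ii) is therefore decidable by Lemma \ref{lem:decide}.
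\end{proof}

\begin{example}\label{ex:even}
Consider the first labelled graph of \cite[Example 6.11]{BCM}. It has a loop labelled $1$ at $v_1$, and edges labelled $0$ from $v_1$ to $v_2$ and from $v_2$ to $v_1$. Thus $\E^\infty$ is the golden mean shift and $\Lb^\infty$ is the even shift. Every point of an infinite minimal subshift of either space carries the label $1$ infinitely often, and a labelled path with infinitely many letters $1$ has a unique representative. So the two spaces have the same infinite minimal subsystems up to conjugacy.

We claim that these are exactly the infinite minimal subshifts $X$ such that
\[|\sigma^{-1}(x)|\leq2\quad\text{and}\quad|\sigma^{-2}(x)|\leq3\qquad\text{for all }x\in X.\]
The bounds are necessary, since they hold in $\E^\infty$. Conversely, they say that an element of $T_x$ has at most two children, and that if it has two, then one of them has a single child. In that case assign the vertex $v_2$ to one such child, and assign $v_1$ to all other elements of $T_x$. This defines an embedding of $T_x$ in $T_{v_1}$, under which the assigned vertex is the source of the image. Since $\E$ is primitive, Theorem \ref{thm:graph} applies.
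\end{example}

\begin{example}
In contrast with the two-sided case, no gap in entropy guarantees an embedding. Let $\E_N$ have vertices $u$ and $v$, with $N$ edges from $u$ to $v$ and one edge from $v$ to $u$, together with a closed path of length $3$ at $v$ through two further vertices. This graph is primitive, and the entropy of $\E_N^\infty$ is at least $\frac12\log N$.

In the trees of $\E_N$, an element with several children never has a child with several children. This does happen in the tree $T_{v_1}^2$ of Example \ref{ex:even}. By Propositions \ref{prop:test} and \ref{prop:necessary}, the golden mean shift contains an infinite minimal subshift that embeds in none of the spaces $\E_N^\infty$.
\end{example}

\begin{example}
Let $S$ be a one-sided Sturmian subshift. Exactly one of its points has two preimages, and all other points have one. Since $S$ is aperiodic, each of its trees branches at most once. Theorem \ref{thm:graph} shows that $S$ embeds in $\E^\infty$ for every primitive graph $\E$ other than a single loop.

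The product $X$ of $S$ with the full shift on two letters is also aperiodic, but its set $U_1$ is empty. It does not factor onto $\Z_2$, because it contains a copy of $S$, on which $\sigma^2$ is minimal. By Proposition \ref{prop:sharp}, there is a primitive graph $\E$ such that $X$ fits in $\E$ but does not embed in $\E^\infty$. So the hypothesis on bottlenecks cannot be removed from Theorem \ref{thm:graph}.
\end{example}

\end{document}
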